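\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Derived parabolic induction without model structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-adic reductive group with a torsionfree pro-$p$ Iwahori subgroup. Its smooth representations in characteristic $p$ are derived equivalent to the modules over a differential graded Hecke algebra. Scherotzke and Schneider proved that this equivalence turns parabolic induction into the derived tensor product with a certain bimodule. We give a short proof of their theorem. A Godement resolution replaces the enriched model category theory in the construction of the bimodule, and a direct comparison of right adjoints replaces the d\'evissage. We also show that one of the two commutative diagrams in the theorem survives in the presence of torsion, over local fields of any characteristic.
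\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a $p$-adic reductive group and $P = MN$ a parabolic subgroup. The main link between the smooth representations of $M$ and those of $G$ is the exact functor of parabolic induction $\Ind_P^G$. Ollivier and Vign\'eras have shown in \cite{OV} that its counterpart for modules over the pro-$p$ Iwahori-Hecke algebras is a tensor product. If the coefficient field has characteristic $p$, however, then Hecke modules see only a part of the representation theory.

The missing information is recovered on the derived level. For a torsionfree pro-$p$ Iwahori subgroup, Schneider (\cite{Sch}) has constructed an equivalence between the derived category $D(G)$ of smooth representations and the derived category $D(H_G^\bullet)$ of a dg Hecke algebra. Scherotzke and Schneider (\cite{SS} Prop.\ 3.3) then identified the functor into which $\Ind_P^G$ is transformed: it is the derived tensor product with an $(H_G^\bullet,H_M^\bullet)$-bimodule $\mathcal{I}_{G,P}^\bullet$. Their argument has two halves. To define the bimodule one needs an injective resolution of an induced complex on which $H_M^\bullet$ still acts. They obtain it from the injective model structure on unbounded complexes together with Schn\"urer's theorem on dg-enriched fibrant replacements (\cite{Schn}). They then assemble a comparison map from three natural transformations, verify that all functors in sight respect direct sums, and conclude by infinite d\'evissage from a compact generator.

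The purpose of this note is to shorten both halves. The only complex which has to be resolved equivariantly lives in nonnegative degrees. Any injective resolution by $k$-linear functors therefore does the job, and smooth induction from the trivial subgroup provides one. As for the comparison, we make it between the right adjoints. These are given by $\Hom$-complexes, and the obvious maps between them are quasi-isomorphisms for all objects at once. Apart from standard adjunctions, the only input is the equivalence of \cite{Sch}, in terms of which the theorem is formulated.

The devices we use are not new. The resolution imitates Godement's canonical resolution of a sheaf (\cite{God} II.4.3), starting from the usual embedding of a smooth representation into an injective one (cf.\ \cite{Hey} \S2.2). Reading off a bimodule from the value of a functor on a generator goes back to Eilenberg and Watts (cf.\ \cite{Wat}) and, for dg algebras, to Keller (cf.\ \cite{Kel}). The passage from a diagram of right adjoints to a diagram of tensor products occurs, in the underived situation, in \cite{OV}.

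Section \ref{sec:setting} fixes the notation and lists the facts which we quote. Section \ref{sec:equivariant} contains the entire proof. In section \ref{sec:complements}, which is not needed for that proof, we record what the argument says about right adjoints and about pro-$p$ Iwahori subgroups with torsion.

\section{The setting}\label{sec:setting}

We keep the notation of \cite{SS}. Thus $k$ is a field of characteristic $p > 0$, and $G$ is the group of rational points of a connected reductive group over a nonarchimedean local field $\mathfrak{F}$ with residue characteristic $p$. We choose a parabolic subgroup $P = MN$ and a pro-$p$ Iwahori subgroup $I_G$ which are compatible as in \cite{SS} \S2, so that $I_M := M \cap I_G$ is a pro-$p$ Iwahori subgroup of $M$. Every notation introduced for $G$ is used for $M$ as well.

We write $\Mod_k(G)$ for the category of smooth $G$-representations over $k$, and $K(G)$ and $D(G)$ for its unbounded homotopy and derived categories. Its $\Hom$-complexes are denoted by $\Hom_G^\bullet$. A complex $V^\bullet$ is h-injective if $\Hom_G^\bullet(-,V^\bullet)$ preserves acyclic complexes or, equivalently, quasi-isomorphisms. Morphisms into such a complex are the same in $K(G)$ and in $D(G)$, and the h-injective complexes form a full subcategory of $K(G)$ which is equivalent to $D(G)$ (\cite{KS} Chap.\ 14). Bounded below complexes of injective objects are h-injective. For complexes of representations and for dg modules alike, $\mathbf{q}$ is the functor from the homotopy category to the derived category and $\mathbf{i}$ is the functor of h-injective resolution. For dg modules we also have the functor $\mathbf{p}$ of h-projective resolution.

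Put $\mathbf{X}_G := \ind_{I_G}^G(1)$, choose an injective resolution $\mathbf{X}_G \rightarrow \mathcal{I}_G^0 \rightarrow \mathcal{I}_G^1 \rightarrow \ldots$, and let
\begin{equation*}
  H_G^\bullet := \End_G^\bullet(\mathcal{I}_G^\bullet)^{\mathrm{op}} \ .
\end{equation*}
We regard left $H_G^\bullet$-modules as right $\End_G^\bullet(\mathcal{I}_G^\bullet)$-modules. With this convention all module structures on $\Hom$-complexes below are given by composition of maps, without signs. We will need three pairs of adjoint functors.
\begin{itemize}
  \item[(A)] The $k$-linear functor $\Ind_P^G : \Mod_k(M) \rightarrow \Mod_k(G)$ is exact and respects direct sums, so it has a right adjoint $R_P^G$ (\cite{Vig} Prop.\ 4.2). Applied degreewise, the adjunction is an isomorphism of right dg modules over $\End_M^\bullet(U^\bullet)$
\begin{equation*}
  \Hom_M^\bullet(U^\bullet, R_P^G V^\bullet) \cong \Hom_G^\bullet(\Ind_P^G U^\bullet, V^\bullet) \ .
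\end{equation*}
  Taking $U^\bullet$ acyclic we see that $R_P^G$ preserves h-injective complexes. Passing to $H^0$ we then see that $\mathbf{R}R_P^G := \mathbf{q} \circ R_P^G \circ \mathbf{i}$ is right adjoint to $\Ind_P^G : D(M) \rightarrow D(G)$.
  \item[(B)] By the adjunction between $\otimes$ and $\Hom$, the first of the two functors
\begin{align*}
  t_G : D(H_G^\bullet) & \longrightarrow D(G) \ , & Z^\bullet & \longmapsto \mathbf{q}(\mathcal{I}_G^\bullet \otimes_{H_G^\bullet} \mathbf{p} Z^\bullet) \ , \\
  h_G : D(G) & \longrightarrow D(H_G^\bullet) \ , & V^\bullet & \longmapsto \mathbf{q} \Hom_G^\bullet(\mathcal{I}_G^\bullet, \mathbf{i} V^\bullet)
\end{align*}
  is left adjoint to the second.
  \item[(C)] For the same reason, if $B^\bullet$ is any dg $(H_G^\bullet,H_M^\bullet)$-bimodule, then the functor $B^\bullet \otimes_{H_M^\bullet}^{\mathbf{L}} - := \mathbf{q}(B^\bullet \otimes_{H_M^\bullet} \mathbf{p}\, -)$ is left adjoint to $\mathbf{R}\Hom_{H_G^\bullet}(B^\bullet,-) := \mathbf{q} \Hom_{H_G^\bullet}^\bullet(B^\bullet, \mathbf{i}\, -)$ (cf.\ \cite{Kel} \S2.6).
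\end{itemize}

Except in section \ref{subsec:torsion} we work under the \textbf{assumption} of \cite{SS}: the group $I_G$ is torsionfree and $\mathfrak{F}$ has characteristic zero. Then \cite{Sch} Thm.\ 9, which holds for any $p$-adic Lie group and any torsionfree open pro-$p$ subgroup, says the following.
\begin{itemize}
  \item[(D)] The functors $h_G$ and $t_G$ are quasi-inverse equivalences, and so are $h_M$ and $t_M$.
\end{itemize}
We want to transport $\Ind_P^G$ through these equivalences. The free module $H_M^\bullet$ has to go to $h_G(\Ind_P^G \mathcal{I}_M^\bullet)$. So the first task is to represent this object by a bimodule.

\section{The equivariant setting}\label{sec:equivariant}

\subsection{The resolution}\label{subsec:resolution}

An \emph{equivariant resolution} of a complex $W^\bullet$ in $\Mod_k(G)$ is a quasi-isomorphism $\phi : W^\bullet \rightarrow \mathcal{J}^\bullet$ into an h-injective complex, together with a homomorphism of dg $k$-algebras $\End_G^\bullet(W^\bullet) \rightarrow \End_G^\bullet(\mathcal{J}^\bullet)$, written $f \mapsto \tilde{f}$, such that $\tilde{f} \circ \phi = \phi \circ f$ for all $f$.

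\begin{lemma}\label{resolution}
  Every complex $W^\bullet$ in $\Mod_k(G)$ with $W^i = 0$ for $i < 0$ has an equivariant resolution.
\end{lemma}
\begin{proof}
For $V$ in $\Mod_k(G)$ let $E(V)$ be the space of those maps $G \rightarrow V$ which are right invariant under some open subgroup, with $G$ acting by right translations. Evaluation at $1$ identifies $\Hom_G(-,E(V))$ with the exact functor $\Hom_k(-,V)$, so $E(V)$ is injective. The map $v \mapsto (g \mapsto gv)$ is a natural embedding $V \hookrightarrow E(V)$, whose cokernel we call $Q(V)$. Put $E^j := E \circ Q^j$, where $Q^j$ is the $j$-th iterate of $Q$. Splicing the exact sequences $0 \rightarrow Q^j(V) \rightarrow E^j(V) \rightarrow Q^{j+1}(V) \rightarrow 0$ gives a natural injective resolution
\begin{equation*}
  0 \longrightarrow V \longrightarrow E^0(V) \xrightarrow{\;\partial\;} E^1(V) \xrightarrow{\;\partial\;} \ldots
\end{equation*}
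in which every $E^j$ is a $k$-linear functor. We form the total complex
\begin{equation*}
  \mathcal{J}^n := \bigoplus_{i+j=n} E^j(W^i) \qquad\text{with}\qquad d := E^j(d_W) + (-1)^i \partial \quad\text{on $E^j(W^i)$}.
\end{equation*}
Since the double complex lies in the first quadrant, $\mathcal{J}^\bullet$ is a bounded below complex of injective objects and the embeddings $W^i \hookrightarrow E^0(W^i)$ define a quasi-isomorphism $\phi$.

For $f \in \End_G^r(W^\bullet)$ let $\tilde{f}$ be given by the maps $E^j(f) : E^j(W^i) \rightarrow E^j(W^{i+r})$. Then $f \mapsto \tilde{f}$ is a homomorphism of graded $k$-algebras. By naturality $\tilde{f} \phi = \phi f$ and $\tilde{f} \partial = \partial \tilde{f}$. The latter identity shows that on $E^j(W^i)$ we have
\begin{equation*}
  d \tilde{f} - (-1)^r \tilde{f} d = E^j\big(d_W f - (-1)^r f d_W\big) + (-1)^{i+r} (\partial \tilde{f} - \tilde{f} \partial) = E^j\big(d_W f - (-1)^r f d_W\big) \ .
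\end{equation*}
Hence $f \mapsto \tilde{f}$ respects the differentials.
\end{proof}

\subsection{The commutative diagrams}\label{subsec:diagrams}

Let $\phi : \Ind_P^G \mathcal{I}_M^\bullet \rightarrow \mathcal{J}^\bullet$ be any equivariant resolution, for instance the one just constructed. The dg algebra $\End_M^\bullet(\mathcal{I}_M^\bullet)$ acts on $\Ind_P^G \mathcal{I}_M^\bullet$ by functoriality. It therefore acts on $\mathcal{J}^\bullet$, compatibly with $\phi$, and
\begin{equation*}
  \mathcal{I}_{G,P}^\bullet := \Hom_G^\bullet(\mathcal{I}_G^\bullet, \mathcal{J}^\bullet)
\end{equation*}
is a dg $(H_G^\bullet,H_M^\bullet)$-bimodule.

The bimodule of \cite{SS} is a special case. There one takes $\mathcal{J}^\bullet = \underline{i} \Ind_P^G \mathcal{I}_M^\bullet$, where $\underline{i}$ is a fibrant replacement dg functor as in \cite{Schn}. Its dg natural transformation $\phi : \id \rightarrow \underline{i}$ makes this an equivariant resolution, with $\tilde{f} = \underline{i}(f)$. Thus the following statement contains \cite{SS} Prop.\ 3.3 for every choice of $\underline{i}$, although the existence of $\underline{i}$ plays no role here.

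\begin{proposition}\label{main}
Both diagrams
\begin{equation*}
  \xymatrix{
    D(M) \ar[d]_{\Ind_P^G} \ar[r]^-{h_M} & D(H_M^\bullet) \ar[d]^{\mathcal{I}_{G,P}^\bullet \otimes_{H_M^\bullet}^{\mathbf{L}} -} \\
    D(G) \ar[r]^-{h_G} & D(H_G^\bullet) }
  \qquad\quad
  \xymatrix{
    D(H_M^\bullet) \ar[d]_{\mathcal{I}_{G,P}^\bullet \otimes_{H_M^\bullet}^{\mathbf{L}} -} \ar[r]^-{t_M} & D(M) \ar[d]^{\Ind_P^G} \\
    D(H_G^\bullet) \ar[r]^-{t_G} & D(G) }
\end{equation*}
commute up to natural isomorphism.
\end{proposition}
\begin{proof}
Let $V^\bullet$ be an h-injective complex in $\Mod_k(G)$, and put $Z^\bullet := \Hom_G^\bullet(\mathcal{I}_G^\bullet,V^\bullet)$. Let $\iota : Z^\bullet \rightarrow \mathbf{iq} Z^\bullet$ be the h-injective resolution of this $H_G^\bullet$-module. We consider the maps of dg $H_M^\bullet$-modules
\begin{equation}\label{f:chain}
  \Hom_G^\bullet(\Ind_P^G \mathcal{I}_M^\bullet, V^\bullet) \xleftarrow{\;\phi^*\;} \Hom_G^\bullet(\mathcal{J}^\bullet, V^\bullet) \xrightarrow{\;c\;} \Hom_{H_G^\bullet}^\bullet(\mathcal{I}_{G,P}^\bullet, \mathbf{iq} Z^\bullet)
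\end{equation}
given by $\phi^*(\beta) := \beta \circ \phi$ and $c(\beta)(\alpha) := \iota(\beta \circ \alpha)$. They are $H_M^\bullet$-linear because $\phi$ is equivariant and composition is associative. In the homotopy category of $H_M^\bullet$-modules they are natural in $V^\bullet$.

The map $\phi^*$ is a quasi-isomorphism since $V^\bullet$ is h-injective. Since $\mathcal{J}^\bullet$, $V^\bullet$, and $\mathbf{iq} Z^\bullet$ are h-injective, we have $h_G(\mathcal{J}^\bullet) = \mathbf{q}\, \mathcal{I}_{G,P}^\bullet$ and $h_G(V^\bullet) = \mathbf{q} Z^\bullet$, and $H^n(c)$ is the map
\begin{equation}\label{f:ff}
  \Hom_{D(G)}(\mathcal{J}^\bullet, V^\bullet[n]) \longrightarrow \Hom_{D(H_G^\bullet)}\big(h_G(\mathcal{J}^\bullet), h_G(V^\bullet[n])\big)
\end{equation}
induced by the functor $h_G$. It is bijective by (D). So $c$ is a quasi-isomorphism, too.

By (A) the left hand term of \eqref{f:chain} is $\Hom_M^\bullet(\mathcal{I}_M^\bullet, R_P^G V^\bullet)$, and $R_P^G V^\bullet$ is h-injective. This term therefore represents $h_M(\mathbf{R}R_P^G V^\bullet)$, and \eqref{f:chain} is an isomorphism of functors
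\begin{equation}\label{f:right}
  h_M \circ \mathbf{R}R_P^G \cong \mathbf{R}\Hom_{H_G^\bullet}(\mathcal{I}_{G,P}^\bullet,-) \circ h_G \ .
\end{equation}
Isomorphic functors have isomorphic left adjoints. By (A), (B), and (C) this gives
\begin{equation}\label{f:left}
  \Ind_P^G \circ\, t_M \cong t_G \circ (\mathcal{I}_{G,P}^\bullet \otimes_{H_M^\bullet}^{\mathbf{L}} -) \ ,
\end{equation}
which is the second diagram. To obtain the first one, compose \eqref{f:left} with $h_G$ on the left and with $h_M$ on the right, and use (D).
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{The right adjoints}\label{subsec:right}

The description of the right adjoint in \cite{SS} Cor.\ 4.1 has been obtained along the way.

\begin{corollary}\label{right-adjoints}
There are natural isomorphisms
\begin{align*}
  h_M \circ \mathbf{R}R_P^G & \cong \mathbf{R}\Hom_{H_G^\bullet}(\mathcal{I}_{G,P}^\bullet,-) \circ h_G \ , \\
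  \mathbf{R}R_P^G \circ t_G & \cong t_M \circ \mathbf{R}\Hom_{H_G^\bullet}(\mathcal{I}_{G,P}^\bullet,-) \ .
\end{align*}
\end{corollary}
\begin{proof}
The first one is \eqref{f:right}. The second one follows from it by (D).
\end{proof}

\subsection{The case of torsion}\label{subsec:torsion}

We now drop our assumption: $\mathfrak{F}$ may have any characteristic, and $I_G$ may have torsion. The facts (A), (B), (C), Lemma \ref{resolution}, and the definition of $\mathcal{I}_{G,P}^\bullet$ are unaffected, but (D) is no longer available. On the way to \eqref{f:right} and \eqref{f:left}, however, (D) served only to make \eqref{f:ff} bijective. This is a property of the single object $\mathcal{J}^\bullet \cong \Ind_P^G \mathbf{X}_M$ of $D(G)$. We will deduce it from two known facts about the ordinary Hecke algebras $H_G := \End_G(\mathbf{X}_G)^{\mathrm{op}}$ and $H_M$. They involve the positive subalgebra $H_{M+} \subseteq H_M$ and its embedding into $H_G$ (\cite{OV} \S2.5.2).
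\begin{itemize}
  \item[(E)] $H_M$ is the localization of $H_{M+}$ at a central element $\tau$ (\cite{Vig5} Thm.\ 1.4).
  \item[(F)] $\Ind_P^G \mathbf{X}_M \cong \mathbf{X}_G \otimes_{H_{M+}} H_M$ in $\Mod_k(G)$ (\cite{OV} Cor.\ 4.6, applied to the module $H_M$).
\end{itemize}

\begin{proposition}\label{torsion}
  The natural isomorphisms \eqref{f:right} and \eqref{f:left} exist for arbitrary $\mathfrak{F}$ and $I_G$. In particular, the second diagram in Prop.\ \ref{main} always commutes.
\end{proposition}
\begin{proof}
Call an object $W$ of $D(G)$ good if the map
\begin{equation*}
  \Hom_{D(G)}(W,V^\bullet) \longrightarrow \Hom_{D(H_G^\bullet)}(h_G(W),h_G(V^\bullet))
\end{equation*}
is bijective for all $V^\bullet$. We have to show that $\Ind_P^G \mathbf{X}_M$ is good.

The object $\mathbf{X}_G \cong \mathcal{I}_G^\bullet$ is good. Indeed, $h_G(\mathcal{I}_G^\bullet)$ is the free module $H_G^\bullet$, and evaluation at $1$ turns the above map into the identity of $H^0(h_G(V^\bullet))$. Next let $S := \bigoplus_{m \geq 0} \mathbf{X}_G$. For any representation $V$ we have $H^n(h_G(V)) = \Ext^n_{\Mod_k(G)}(\mathbf{X}_G,V) = H^n(I_G,V)$, and the cohomology of a profinite group commutes with direct sums of discrete modules (\cite{Ser} I.2.2 Prop.\ 8). The natural map $\bigoplus_m h_G(\mathbf{X}_G) \rightarrow h_G(S)$ is therefore an isomorphism, so that $S$ is good.

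By (E) and (F) the representation $\Ind_P^G \mathbf{X}_M$ is the inductive limit of the system $\mathbf{X}_G \xrightarrow{\tau} \mathbf{X}_G \xrightarrow{\tau} \ldots$\,. This means that there is an exact sequence
\begin{equation*}
  0 \longrightarrow S \longrightarrow S \longrightarrow \Ind_P^G \mathbf{X}_M \longrightarrow 0
\end{equation*}
whose first map sends $(x_m)_m$ to $(x_m - x_{m-1}\tau)_m$, with $x_{-1} := 0$. As $h_G$ is an exact functor of triangulated categories, the five lemma applied to the long exact $\Hom$-sequences shows that $\Ind_P^G \mathbf{X}_M$ is good.
\end{proof}

Our deduction of the first diagram in Prop.\ \ref{main} from the second one does use (D), and we make no claim about the first diagram in this generality.

\begin{thebibliography}{Schn}

\bibitem[God]{God}
Godement R.: \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}. Hermann 1958

\bibitem[Hey]{Hey}
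Heyer C.: \emph{The left adjoint of derived parabolic induction}. Math.\ Z.\ 305 (2023); arXiv:2204.11581

\bibitem[KS]{KS}
Kashiwara M., Schapira P.: \emph{Categories and Sheaves}. Springer 2006

\bibitem[Kel]{Kel}
Keller B.: \emph{On the construction of triangle equivalences}. In ``Derived Equivalences for Group Rings'' (Eds.\ K\"onig, Zimmermann), Springer Lect.\ Notes Math.\ 1685, 155--176 (1998)

\bibitem[OV]{OV}
Ollivier R., Vign\'eras M.-F.: \emph{Parabolic induction in characteristic $p$}. Selecta Math.\ New Ser.\ 24(5), 3973--4039 (2018); arXiv:1703.04921 (numbering as quoted in \cite{SS})

\bibitem[SS]{SS}
Scherotzke S., Schneider P.: \emph{Derived parabolic induction}. Bull.\ London Math.\ Soc.\ 54 (2022); arXiv:2009.03837 (numbering of the arXiv version)

\bibitem[Sch]{Sch}
Schneider P.: \emph{Smooth representations and Hecke modules in characteristic $p$}. Pacific J.\ Math.\ 279, 447--464 (2015)

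\bibitem[Schn]{Schn}
Schn\"urer O.: \emph{Six operations on dg enhancements of derived categories of sheaves}. Selecta Math.\ New Ser.\ 24(3), 1805--1911 (2018)

\bibitem[Ser]{Ser}
Serre J.-P.: \emph{Galois Cohomology}. Springer 1997

\bibitem[Vig]{Vig}
Vign\'eras M.-F.: \emph{The right adjoint of the parabolic induction}. In ``Arbeitstagung Bonn 2013'', Progress in Math.\ 319, Birkh\"auser 2016

\bibitem[Vig5]{Vig5}
Vign\'eras M.-F.: \emph{The pro-$p$ Iwahori Hecke algebra of a reductive $p$-adic group, V (parabolic induction)}. Pacific J.\ Math.\ 279, 499--529 (2015)

\bibitem[Wat]{Wat}
Watts C.\ E.: \emph{Intrinsic characterizations of some additive functors}. Proc.\ Amer.\ Math.\ Soc.\ 11, 5--8 (1960)

\end{thebibliography}
\end{document}
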